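# Optical Properties and Weyl Types of Higher Dimensional Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a shear-free part of the Goldberg–Sachs theorem for Einstein spacetimes of every dimension, with no assumption on the twist or the genericity of the Weyl tensor. We determine the optical matrix of all type III Einstein spacetimes, and derive the optical constraint for type II under a weak fall-off condition. We also show that the supersymmetric black ring family is of type G.

## 1 Introduction

Coley and Pelavas [1] applied the alignment classification [2] to a range of $N$-dimensional spacetimes. They left the type of the supersymmetric black ring undecided. They also noted that the multiple Weyl aligned null direction (WAND) $\ell$ of the 5D Kerr–de Sitter metric is shearing. This raised the question of what replaces the Goldberg–Sachs theorem [3]: which property of the optical matrix $L_{ij}=m_i^am_j^b\nabla_b\ell_a$ is shared by all Einstein spacetimes of type II or more special?

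Such a spacetime always admits a geodesic multiple WAND [4]. The possible forms of $L$ are known in 5D [5], and there are results in 6D [7, 8]. In arbitrary dimension, $L$ has a repeated eigenvalue if $\ell$ is twist-free [6]. A different generalization, which assumes a more special and suitably generic Weyl tensor, is given in [17]. Our main result needs none of these restrictions.

**Theorem 1.** *Let $\ell$ be a geodesic multiple WAND of an Einstein spacetime of dimension $N\ge4$. Wherever the Weyl tensor is non-zero, $L^T$ has a complex null eigenvector. Equivalently, in a suitable real orthonormal frame,*

$$L=\begin{pmatrix}s&a&0\\-a&s&0\\ *&*&*\end{pmatrix},\tag{1}$$

*where the last row and column are blocks of size $N-4$.*

For $N=4$ this says that $\ell$ is shear-free.

For type N the starred entries vanish [9]. For type III this is known if $N=5$, if $\ell$ is twist-free or if the Weyl tensor is generic [9], and also if $N=6$ [10]. In the remaining cases $\det L=0$ was proved in [7]. We remove these extra assumptions.

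**Theorem 2.** *In a type III Einstein spacetime of any dimension, $L$ has the form (1) with all starred entries zero.*

### Black holes

Uniqueness results for algebraically special black holes, such as [12], rely on the optical constraint

$$LL^T\propto L+L^T.\tag{2}$$

For $\det L\neq0$ this is known if $C_{ijkl}=o(r^{-2})$ in an affine parameter $r$ [11], or if $\ell$ is twist-free and $\Phi_{ij}=C_{0i1j}\ne0$ [6]. We allow twist and an $r^{-2}$ term in $C_{ijkl}$ together.

**Theorem 3.** *Let $\ell$ be a geodesic multiple WAND of an Einstein spacetime with $N\geq5$. Suppose that, along a ray extending to $r=\infty$, we have $\det L\ne0$, $\Phi_{ij}\not\equiv0$ and $\Phi_{ij}=o(r^{-3})$. Then (2) holds on that ray.*

The supersymmetric black ring (SBR) [13] has parameters $R>0$, $q>0$ and $Q\ge q^2$. For sample values of these it was shown in [14] to be of type I or G. We decide between the two.

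**Theorem 4.** *Let $P=(Q-q^2)/R^2$. The SBR is of type G on a neighbourhood of the centre of the ring, provided that $8R^2P(1+P)^2/(3q^2)$ equals neither $(4+P)(4+3P)$ nor $(2-P)(2+3P)$.*

Section 2 sets up the equations. Sections 3–6 prove the four theorems in turn, and the results are tabulated in the Discussion.

## 2 Classification of the Weyl Tensor

We use a null frame $m_0=\ell$, $m_1=n$, $m_i$ ($i=2,\dots,N-1$), with $\langle\ell,n\rangle=1$ and dual coframe $\theta^a$. The $m_i$ span the *screen*. The inner product is extended complex bilinearly, and is used to identify vectors with 1-forms and matrices with bilinear forms.

The boost weight of a frame component is the number of indices 0 minus the number of indices 1. The boost order of a tensor is the largest weight that occurs. The field $\ell$ is a multiple WAND if the Weyl tensor $C$ has boost order $b\le0$. The values $b=0,-1,-2$ correspond to types II (including D), III and N [2].

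Let $W$ be the weight $b$ part of $C$. It has all the algebraic properties of a Weyl tensor. For $b=0$ we write $\Phi_{ij}=W_{0i1j}$, $\phi=\operatorname{tr}\Phi$ and $\mathcal R_{ijkl}=W_{ijkl}$. For $b=-1$ we write $\psi_{ijk}=W_{1ijk}$ and $t_i=W_{101i}$. Then

$$\begin{gathered}W_{0101}=\phi,\qquad W_{01ij}=\Phi_{ij}-\Phi_{ji},\qquad \mathcal R_{ikjk}=-\Phi_{ij}-\Phi_{ji},\\ \psi_{i(jk)}=\psi_{[ijk]}=0,\qquad t_i=\psi_{kik}.\end{gathered}\tag{3}$$

### 2.1 Necessary conditions for multiple WANDs

In Sections 2–5 the spacetime is Einstein, $\ell=\partial_r$ is an affinely parametrized geodesic multiple WAND, and the frame is parallel along $\ell$. A prime denotes $d/dr$. The Sachs equation $L'=-L^2$ gives

$$L(r)=L_0(1+rL_0)^{-1}.\tag{4}$$

For a screen vector $u$, let $X_u$ generate null rotations about $n$:

$$X_u\ell=u,\qquad X_un=0,\qquad X_um_i=-u_in.$$

It acts on covariant tensors by $(X_uT)(x,\dots)=-T(X_ux,\dots)-\cdots$, and raises boost weight by one. On a 2-form $F$,

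$$\begin{gathered}(X_uF)_{0i}=u_iF_{01}-u_kF_{ki},\qquad (X_uF)_{01}=u_kF_{1k},\\ (X_uF)_{ij}=u_iF_{1j}-u_jF_{1i}.\end{gathered}\tag{5}$$

The only connection coefficients that raise boost order are $u_i=\langle m_i,\nabla_Y\ell\rangle$. Thus, if $C$ has order $b$ on an open set, $\nabla_YC$ has order at most $b+1$, and its weight $b+1$ part is $X_uW$. The weight $b+1$ part of the Bianchi identity $\nabla_{[e}C_{ab]cd}=0$ is therefore

$$\theta^0\wedge W'+\sum_k\theta^k\wedge X_{Lm_k}W=0,\tag{6}$$

where the wedge acts on the first pair of indices.

Write $W(x,y)$ for the 2-form $W(x,y,\cdot,\cdot)$. Evaluating (6) on $(\ell,n,x)$ and $(\ell,x,y)$, with $x,y$ in the screen, gives

$$W'(n,x)+W(n,Lx)+X_{Lx}[W(\ell,n)]=0,\tag{7}$$

$$\begin{aligned}W'(x,y)+W(Lx,y)+W(x,Ly)={}&X_{Lx}[W(\ell,y)]-X_{Ly}[W(\ell,x)]\\&-(L-L^T)(x,y)\,W(\ell,n).\end{aligned}\tag{8}$$

For $b=0$ these are equations (A10) and (A11) of [15]:

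$$\Phi'=-(2\Phi-\Phi^T+\phi)L,\tag{9}$$

$$\begin{aligned}&\mathcal R'(u,w,x,y)+\mathcal R(u,w,Lx,y)+\mathcal R(u,w,x,Ly)\\&\qquad=(\Phi^T\odot L)(u,w,x,y)-(\Phi-\Phi^T)(u,w)\,(L-L^T)(x,y).\end{aligned}\tag{10}$$

Here $(Y\odot Z)_{ijkl}=Y_{ik}Z_{jl}-Y_{il}Z_{jk}-Y_{jk}Z_{il}+Y_{jl}Z_{ik}$.

### 2.2 Methods

In the twist-free case, the Bianchi equations were integrated in an eigenframe of $L$ and the poles in $r$ were compared [6]. In general $L$ need not be normal or diagonalizable. We instead continue (6) to complex $r$ without solving it, and use Liouville's theorem. The key algebraic fact is the following.

**Lemma.** *Let $v$ be a complex screen vector with $\langle v,v\rangle\ne0$. Let $U,V$ be complex Weyl tensors of pure weights $b\leq0$ and $b+1$. If $\theta^0\wedge U+v\wedge V=0$, then $U=V=0$.*

*Proof.* Normalize $v$. Since $U$ and $V$ are trace-free, contracting the equation gives $U(n,\cdot)+V(v,\cdot)=0$.

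Let $x,y$ be vectors annihilated by $\theta^0$ and $v$. The vector $n$ is one of these. Evaluating the equation on $(\ell,x,y)$, $(v,x,y)$ and $(\ell,v,n)$ gives

$$U(x,y)=0,\qquad V(x,y)=0,\qquad V(\ell,n)=U(v,n).$$

The contracted equation then gives $V(v,x)=-U(n,x)=0$ and $U(n,v)=0$. By pair symmetry, only the components $V_{0i0j}$ remain. These have weight 2, so $V=0$. The equations $\theta^0\wedge U=0$ and $U(n,\cdot)=0$ now leave only $U_{0i0j}$, so $U=0$. ∎

In particular, (6) can be solved linearly for $W'$. By (4), $W$ then obeys a linear ordinary differential equation with rational coefficients. It continues analytically along every path in $\mathbb C$ that avoids the poles of $L$. The continuation satisfies (6), and never vanishes if $W(0)\ne0$. No analyticity of the metric is assumed.

## 3 Einstein spacetimes of type II or more special

Fix a point near which $b$ is constant, and put $r=0$ there. Suppose, for a contradiction, that $L_0^T$ has no null eigenvector. Every complex 2-plane contains a null vector, so all eigenspaces of $L_0^T$ are one-dimensional.

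We use a consequence of the Smith normal form. Let $E(z)$ be a holomorphic matrix with $\det E\not\equiv0$ and $\dim\ker E(0)=1$. Near $z=0$ we have $E=E_1\operatorname{diag}(z^m,1,\dots,1)E_2$, with $E_1,E_2$ holomorphic and invertible. Hence

$$E^{-1}=z^{-m}u(z)v(z)^T+H(z),\tag{11}$$

where $u,v,H$ are holomorphic and $v(0)$ spans $\ker E(0)^T$.

### 3.1 $W$ is an entire function

Let $r_0$ be a pole of $L$, and put $z=r-r_0$. Applying (11) to $1+rL_0$ and absorbing $L_0$ into $u$ and $H$ gives $L=z^{-m}uv^T+H$. At $z=0$ the vector $v$ is an eigenvector of $L_0^T$, so it is not null. Equation (6) becomes

$$\theta^0\wedge W'+v\wedge\big(z^{-m}X_uW\big)=-\sum_k\theta^k\wedge X_{Hm_k}W.$$

By the Lemma, the map $(U,V)\mapsto\theta^0\wedge U+v(z)\wedge V$ is injective at $z=0$. It therefore has a holomorphic left inverse nearby. Applying this inverse gives $W'=\mathcal A(z)W$, with $\mathcal A$ holomorphic at $z=0$.

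Thus every branch of $W$ extends across every pole of $L$. By the monodromy theorem, $W$ is entire.

### 3.2 $W$ is a polynomial

Now put $z=1/r$, so that $rL=1-z(z+L_0)^{-1}$. By (11),

$$rL=1-z^{1-m}uv^T-zH,$$

where $v(0)$ may be taken to be a real unit vector. If $L_0$ is invertible, we take $u=0$ and any constant unit vector $v$. With $V=-z^{1-m}X_uW$, equation (6) reads

$$\theta^0\wedge rW'+v\wedge V=-\sum_k\theta^k\wedge X_{(1-zH)m_k}W.$$

The Lemma gives $|rW'|+|V|\le c|W|$ for large $|r|$. So $W$ has polynomial growth, and is a polynomial.

Let its leading term be $W_*r^p$, with $p\ge0$ and $W_*\ne0$. Divide by $r^p$ and let $r\to\infty$ along a sequence on which $V/r^p$ converges. Writing $v$ for $v(0)$, we obtain

$$p\,\theta^0\wedge W_*+\sum_k\theta^k\wedge X_{m_k}W_*+v\wedge V_*=0.\tag{12}$$

### 3.3 $L$ has a shear-free block

We show that (12) forces $W_*=0$. Take $v$ as a frame vector, and let $A,B$ label the other $h=N-3\ge1$ screen directions. The last term of (12) vanishes on vectors orthogonal to $v$. Hence (7) and (8) hold for $W_*$ when $x,y\perp v$, with $L$ replaced by $1$ and $W'$ by $pW_*$. All components below refer to $W_*$.

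*Case $b=-2$.* Equation (7) gives $(p+1)W_{1A1i}=0$. The remaining component $W_{1v1v}$ vanishes because $W_{1i1i}=0$.

*Case $b=-1$.* Equations (5) and (7) give

$$(p+2)t_A=0,\qquad (p+1)\psi_{Ajk}=\delta_{Aj}t_k-\delta_{Ak}t_j.$$

Then $t_v=\psi_{AvA}=-ht_v/(p+1)$, so $t=0$ and $\psi_{Ajk}=0$. The cyclic identity gives $\psi_{vAB}=0$, and finally $\psi_{vAv}=t_A=0$.

*Case $b=0$.* Equations (9) and (10) give

$$(p+2)\Phi_{iA}-\Phi_{Ai}+\phi\,\delta_{iA}=0,\qquad (p+2)\mathcal R_{ijAB}=(\Phi^T\odot1)_{ijAB}.\tag{13}$$

Put $\mu=-\phi/(p+1)$. The first equation yields

$$\Phi_{AB}=\mu\delta_{AB},\qquad \Phi_{vv}=-(p+1+h)\mu,\qquad \Phi_{Av}=(p+2)\Phi_{vA}.$$

Computing $\mathcal R_{ABAB}$ and $\mathcal R_{vBAB}$ from (13), and again from the trace relation in (3), gives

$$\frac{2h(h-1)}{p+2}\,\mu=-2(p+1+2h)\mu,\qquad \frac{h-1}{p+2}\,\Phi_{Av}=-\frac{p+3}{p+2}\,\Phi_{Av}.$$

Since $p\geq0$, these imply $\Phi=0$. Then $\mathcal R_{ijAB}=0$ by (13), and $\mathcal R_{AvBv}=0$ by (3).

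In each case $W_*=0$, which is a contradiction. Hence $L_0^T$ has a null eigenvector.

The points near which $b$ is constant are dense in the set where $C\ne0$, and having a null eigenvector is a closed condition. The conclusion therefore holds throughout that set. Scaling the eigenvector to the form $m_2+im_3$ gives (1). This proves Theorem 1.

### 3.4 Special cases

If $L$ is symmetric, (1) gives the repeated eigenvalue of [6]. If $\dim\ker L\le1$, the block in (1) is non-zero.

In general, (4) shows that the eigenvector $m=m_2+im_3$ remains an eigenvector along the ray. A vector $x$ connecting neighbouring rays obeys $x'=Lx$, so $\langle m,x\rangle'=(s-ia)\langle m,x\rangle$. The projection of a thin beam onto the parallel plane spanned by $m_2,m_3$ is thus only rotated and rescaled.

No general restriction can be placed on the starred entries. In the Einstein product $dS_{N-2}\times S^2$, every null vector tangent to the first factor is a multiple WAND (cf. [5]). Prescribe such a field on a transverse hypersurface through a point, and extend it geodesically. The two $S^2$ rows of $L$ vanish, while the other $N-4$ rows can be chosen freely at that point.

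## 4 Einstein spacetimes of type III

Here $b=-1$, and $\ell$ is automatically geodesic [9].

### 4.1 Algebraic conditions

Evaluate (6) on $(n,x,y)$, and evaluate the resulting 2-form on $(\ell,w)$. For all screen vectors $x,y,w$, this shows that

$$\psi(x,w,Ly)-t(x)\langle w,Ly\rangle\quad\text{is symmetric in }x,y.\tag{14}$$

We also need a condition quadratic in $L$, analogous to one found for type II in [5]. In an Einstein spacetime, $\Box C$ is a sum of a multiple of $C$ and contractions of $C\otimes C$. It therefore has boost order at most $b$. Since $\nabla_\ell$ does not raise boost order, the vanishing of the weight $b+2$ part of $\Box C$ reads $\sum_kX_{Lm_k}^2W=0$.

Choose the frame so that $LL^T=\operatorname{diag}(\mu_i)$, and put $T=\frac12\sum_i\mu_i$. The $0ijk$ component of this equation is, with no summation,

$$(\mu_i-T)\psi_{ijk}+\mu_k\psi_{jki}+\mu_j\psi_{kij}+\mu_i(\delta_{ik}t_j-\delta_{ij}t_k)=0.\tag{15}$$

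Consider any real solution of (14) and (15) with $L\ne0$. Let $I=\operatorname{im}L$ have dimension $d$. In this section capital indices refer to $I$ and Greek indices to $I^\perp$, so $\mu_A>0$, $\mu_\alpha=0$ and $T>0$.

Equation (15) gives $\psi_{\alpha\beta\gamma}=0$ and $T\psi_{\alpha\beta A}=-\mu_A\psi_{\beta\alpha A}$. Hence

$$\psi_{\alpha\beta A}=-\psi_{\beta\alpha A},\qquad (T-\mu_A)\psi_{\alpha\beta A}=0,\qquad t_i=\sum_B\psi_{BiB}.\tag{16}$$

For fixed $\alpha$, put $Y_{AB}=\psi_{A\alpha B}$, so that $t_\alpha=\operatorname{tr}Y$. Equation (15) and the cyclic identity give

$$(\mu_A-T)Y_{AB}+\mu_B(Y_{BA}-Y_{AB})+\mu_A\delta_{AB}t_\alpha=0.\tag{17}$$

By its symmetry, the expression in (14) depends on $x$ only through $Lx$. Taking $w=Ly$, and then $w=m_\alpha$, gives the first two of the formulas

$$\begin{gathered}t(x)=\langle\xi,Lx\rangle,\qquad \psi(x,m_\alpha,u)=\sigma_\alpha(Lx,u),\\ \psi(x,w,u)=\langle\xi,w\rangle\langle Lx,u\rangle-\langle\xi,u\rangle\langle Lx,w\rangle\qquad(u,w\in I).\end{gathered}\tag{18}$$

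Here $\xi\in I$, and each $\sigma_\alpha$ is a symmetric form on $I$. In the third formula, the difference of the two sides is symmetric in $(Lx,u)$ by (14), and skew in $(w,u)$. A trilinear form with these two symmetries vanishes.

By (18) and the cyclic identity, $\psi=0$ whenever $\xi$ and all $\sigma_\alpha$ vanish. We now show that $\psi=0$ in each of three cases.

**(a) $L(I^\perp)=I$.** The form $\sigma_\beta(Lm_\alpha,Lm_\gamma)=\psi(m_\alpha,m_\beta,Lm_\gamma)$ is symmetric in $\alpha,\gamma$. By (16) it is skew in $\alpha,\beta$. It therefore vanishes, and so does each $\sigma_\beta$. Then $\langle\xi,Lm_\alpha\rangle=\operatorname{tr}Y=0$ for all $\alpha$, so $\xi=0$.

**(b) $L|_I=1$ and $d\ne2$.** Equations (16) and (18) give $\xi_A=t_A=(d-1)\xi_A$, so $\xi=0$ and $t=0$. Now $Y=\sigma_\alpha$ is symmetric and trace-free, and (17) reads $(\mu_A-T)Y_{AB}=0$. If $Y\ne0$, it has at least two non-zero rows. Then two of the $\mu_A$ equal $T$, which forces $d=2$. Hence $\sigma_\alpha=0$.

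**(c) $d=2$ and $\mu_2\ne\mu_3$.** Here $m_2,m_3$ span $I$. Put $\epsilon=(\mu_2-\mu_3)/2$. For $A\neq B$, the $ABA$ component of (15) is $\frac32(\mu_A-\mu_B)t_B=0$. Thus $\psi_{ABC}=0$. By (16), $\psi_{\alpha\beta A}=0$. Equation (17) reads

$$\epsilon Y_{22}=-\mu_2t_\alpha,\qquad \epsilon Y_{33}=\mu_3t_\alpha,$$
$$\epsilon Y_{23}=\mu_3(Y_{23}-Y_{32}),\qquad \epsilon Y_{32}=\mu_2(Y_{23}-Y_{32}).$$

Adding the first pair and subtracting the second gives $3\epsilon t_\alpha=3\epsilon(Y_{23}-Y_{32})=0$. So $Y=0$, and the remaining components vanish by the cyclic identity.

### 4.2 $L$ is a single shear-free block

Suppose that $L_0\ne0$ and $\psi(0)\ne0$. The conditions (14) and $\sum_kX^2_{Lm_k}W=0$ persist under analytic continuation. Taking real or imaginary parts, they have a real solution of unit norm for every large real $r$. They are homogeneous in $L$. By compactness, they also have a non-zero solution for any limit of real multiples of $L(r)$.

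Let $J$ be the nilpotent part of $L_0$ belonging to the eigenvalue zero. Suppose that $J^j\ne0=J^{j+1}$ for some $j\ge1$. By (4), $(-r)^{1-j}L(r)\to J^j$. This limit has square zero, so it falls under case (a), a contradiction. Hence $J=0$.

It follows that $rL(r)$ tends to a projector onto $\operatorname{im}L_0$. By case (b), $L_0$ has rank 2.

Case (c) now gives $LL^T=\mu(r)\Pi$ near $r=0$, where $\Pi$ is the constant orthogonal projector onto $I$. Differentiating,

$$\mu'\Pi=-\mu(L\Pi+\Pi L^T).$$

The symmetric part of $L|_I$ is therefore a multiple of the identity, and $L|_I$ is the block in (1). The restriction $L_\perp=L|_{I^\perp}$ satisfies $L_\perp L_\perp^T=(\mu-s^2-a^2)1_I$. So $L_\perp$ is either zero or onto $I$, and case (a) excludes the latter. This proves Theorem 2.

## 5 Non-degenerate spacetimes of type II

Assume the hypotheses of Theorem 3. Write $L^{-1}=E=r-B$ with $B$ constant, and shift $r$ so that $\operatorname{tr}B=0$. Put $\omega=E^T-E$ and $\Sigma=\frac12(B+B^T)$, which are also constant.

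### 5.1 Integration along a ray

Equation (9) reads $(\Phi E)'=-\phi-(\Phi-\Phi^T)$. The symmetric trace-free part of $\Phi E$ is thus constant. It vanishes because $\Phi E=o(r^{-2})$. Hence

$$\Phi E=f'+Z,\qquad Z'=-(\Phi-\Phi^T),$$

with a scalar $f=o(r^{-1})$ and a skew matrix $Z=o(r^{-2})$. These relations give $(E^TZE)'=-f'\omega$. Integrating from infinity,

$$Z=f(L^T-L),\qquad \Phi^TE=G',\qquad G:=f+ZE=fL^TE.$$

Replace $x,y$ in (10) by $Ex,Ey$. The equation then integrates to

$$\mathcal R(u,w,Ex,Ey)=K(u,w,x,y)+Z(u,w)\,\omega(x,y)+(G\odot1)(u,w,x,y).\tag{19}$$

The constant tensor $K=\lim r^2\mathcal R$ has the symmetries of a curvature tensor. Write $(K\cdot Y)_{ij}=K_{ikjl}Y_{lk}$.

Set $w=m_k$ and $y=Lm_k$ in (19), sum over $k$, and use (3):

$$-(f'+Z+G')=K\cdot L-ZL^T\omega+G\operatorname{tr}L-GL-LG+\operatorname{tr}(GL).$$

Substituting for $Z$ and $G$, and putting $\eta=f'+f\operatorname{tr}L$, this becomes

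$$K\cdot L=2fLL^TE-\eta\,(1+L^TE).\tag{20}$$

### 5.2 $L$ obeys the optical constraint

The right side of (20) is $o(r^{-2})$, while $L=r^{-1}+r^{-2}B+O(r^{-3})$. So $K\cdot1=K\cdot B=0$. Since $K\cdot B^T=(K\cdot B)^T$, we also have $K\cdot\Sigma=0$.

For symmetric $Y$ we have $\operatorname{tr}(Y\,K\cdot L)=\operatorname{tr}(L\,K\cdot Y)$. Tracing (20) against $1$ and against $\Sigma$ therefore eliminates $K$:

$$\eta\operatorname{tr}(1+L^TE)=2f\operatorname{tr}L,\qquad \eta\operatorname{tr}(\Sigma L^TE)=2f\operatorname{tr}(\Sigma LL^TE).\tag{21}$$

The first equation gives $\eta=f\,O(r^{-1})$. Since $L^TE=1-L^T\omega$ and $\operatorname{tr}\Sigma=\operatorname{tr}(\Sigma\omega)=0$, the second gives

$$f\,\big(r^{-2}\operatorname{tr}\Sigma^2+O(r^{-3})\big)=0.$$

If $f$ vanished for all large $r$, then $\Phi$ would vanish identically by (9). Hence $\Sigma=0$, and

$$L+L^T=L(E+E^T)L^T=2rLL^T.$$

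This proves Theorem 3.

The first equation of (21) now reduces to $r\eta=f$, so $f\propto r/\det(r-B)$. This is the radial profile found for vacuum Kerr–Schild metrics in [16].

## 6 Supersymmetric Black Ring: SBR

We rescale so that $R=1$. The metric is [13]

$$ds^2=-H^{-2}(dt+\omega_\phi d\phi+\omega_\psi d\psi)^2+H\,(dr_1^2+r_1^2d\psi^2+dr_2^2+r_2^2d\phi^2),$$

where $r_1=\sqrt{y^2-1}/(x-y)$, $r_2=\sqrt{1-x^2}/(x-y)$, and

$$\begin{aligned}H&=1+\tfrac12P(x-y)-\tfrac14q^2(x^2-y^2),\\ \omega_\phi&=-\tfrac18q(1-x^2)[3Q-q^2(3+x+y)],\\ \omega_\psi&=\tfrac32q(1+y)+\tfrac18q(1-y^2)[3Q-q^2(3+x+y)].\end{aligned}$$

### 6.1 SBR is of type G

The centre of the ring is the regular point $r_1=r_2=0$. To second order there, $x=1-2r_2^2$ and $y=-1-2r_1^2$. With $H_0=1+P$ we find, to the same order,

$$H=H_0+(q^2+P)r_1^2+(q^2-P)r_2^2,\qquad \omega_\psi=-\tfrac32q(2+P)r_1^2,\qquad \omega_\phi=-\tfrac32qPr_2^2.$$

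At the centre take an orthonormal frame with $e_0\propto\partial_t$. Let $e_1,e_2$ span the $(r_1,\psi)$ plane and $e_3,e_4$ the $(r_2,\phi)$ plane. The Hessian of $\frac12\ln H$ and the 2-form $-d\omega/(2H)$ are, respectively,

$$D=H_0^{-2}\operatorname{diag}(q^2+P,\,q^2+P,\,q^2-P,\,q^2-P),\qquad F=\alpha\,e^1\wedge e^2+\beta\,e^3\wedge e^4,$$

where $\alpha=3q(2+P)/(2H_0^2)$ and $\beta=3qP/(2H_0^2)$.

Since $dH=0$ at the centre, the standard Kaluza–Klein curvature formulas give, for orthonormal spatial vectors $\nu,u$,

$$\begin{aligned}\mathrm{Riem}(e_0,u,e_0,u)&=-2D(u,u)+|Fu|^2,\\ \mathrm{Riem}(\nu,u,\nu,u)&=-D(u,u)-D(\nu,\nu)+3F(\nu,u)^2.\end{aligned}$$

Components with exactly one $e_0$ vanish, because rotation by $\pi$ in both planes is an isometry.

The null vector $\ell=e_0+\nu$ is a WAND precisely when $\mathrm{Riem}(\ell,u,\ell,u)$ is the same for all unit $u\perp\nu$. Equivalently,

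$$\mathcal Q(u)=-3D(u,u)+|Fu|^2+3F(\nu,u)^2$$

must be independent of $u$.

By the rotational symmetries we may take $\nu=\cos\vartheta\,e_1+\sin\vartheta\,e_3$. With $e_\vartheta=d\nu/d\vartheta$,

$$\begin{aligned}\mathcal Q(e_2)-\mathcal Q(e_\vartheta)&=\cos^2\vartheta\,\big(4\alpha^2-\beta^2-6P/H_0^2\big),\\ \mathcal Q(e_\vartheta)-\mathcal Q(e_4)&=\sin^2\vartheta\,\big(\alpha^2-4\beta^2-6P/H_0^2\big).\end{aligned}$$

A WAND can exist only if one of the two brackets vanishes, that is, if

$$8P(1+P)^2=3q^2(4+P)(4+3P)\quad\text{or}\quad 8P(1+P)^2=3q^2(2-P)(2+3P).\tag{22}$$

Otherwise there is no WAND at the centre. The sphere of null directions is compact, so there is none nearby either. This proves Theorem 4. In [1] a family is assigned the type of its most general member, so the SBR family is of type G.

## 7 Discussion

The table compares the results with earlier work. The first three rows concern Einstein spacetimes of arbitrary dimension.

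| Class | Earlier results | Present result |
|---|---|---|
| Type II or more special | 5D [5]; 6D [7, 8]; repeated eigenvalue if twist-free [6] | shear-free block (1) in all cases |
| Type III | single block if $N\le6$, twist-free or generic [9, 10]; $\det L=0$ [7] | single block in all cases |
| Type II, $\det L\ne0$, $\Phi_{ij}\ne0$ | (2) if twist-free [6] or $C_{ijkl}=o(r^{-2})$ [11] | (2) if $\Phi_{ij}=o(r^{-3})$ |
| SBR | at most I$_i$ [1]; I or G [14] | G off the curves (22) |

The shear of the 5D Kerr–de Sitter congruence computed in [1] is consistent with Theorem 1. It arises because the third screen direction expands at a different rate from the shear-free plane. Condition (1) is necessary for a multiple WAND, but for $N>4$ it is not sufficient, as the counterexamples in [5, 6] show.

### 7.1 Future Work

We have not been able to remove the fall-off hypothesis from Theorem 3. In the expansions of [7], the $r^{-3}$ term of $\Phi_{ij}$ is proportional to the contraction of $\lim r^2C_{ijkl}$ with the twist. What remains is thus the case in which this contraction is non-zero. The type of the SBR on the two parameter curves (22) is also left open.

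## References

[1] A. Coley and N. Pelavas, Gen. Rel. Grav. **38**, 445 (2006) [gr-qc/0510064].

[2] A. Coley, R. Milson, V. Pravda and A. Pravdová, Class. Quantum Grav. **21**, L35 (2004).

[3] J. N. Goldberg and R. K. Sachs, Acta Phys. Polon. Suppl. **22**, 13 (1962).

[4] M. Durkee and H. S. Reall, Class. Quantum Grav. **26**, 245005 (2009) [arXiv:0908.2771].

[5] M. Ortaggio, V. Pravda, A. Pravdová and H. S. Reall, Class. Quantum Grav. **29**, 205002 (2012) [arXiv:1205.1119].

[6] M. Ortaggio, V. Pravda and A. Pravdová, Class. Quantum Grav. **30**, 075016 (2013) [arXiv:1211.2660].

[7] M. Ortaggio, V. Pravda and A. Pravdová, Class. Quantum Grav. **35**, 075004 (2018) [arXiv:1711.04160].

[8] T. Tintěra and V. Pravda, Gen. Rel. Grav. **51**, 111 (2019).

[9] V. Pravda, A. Pravdová, A. Coley and R. Milson, Class. Quantum Grav. **21**, 2873 (2004); corrigendum **24**, 1691 (2007).

[10] J. Kubíček, Diploma thesis, Charles University, Prague (2015), as reported in [7].

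[11] M. Ortaggio, V. Pravda and A. Pravdová, Phys. Rev. D **80**, 084041 (2009).

[12] D. Kokoška and M. Ortaggio, Phys. Rev. D **112**, 044050 (2025); see also arXiv:2602.18074.

[13] H. Elvang, R. Emparan, D. Mateos and H. S. Reall, Phys. Rev. Lett. **93**, 211302 (2004).

[14] A. Coley, S. Hervik, M. Durkee and M. Godazgar, arXiv:1105.2355.

[15] M. Durkee, V. Pravda, A. Pravdová and H. S. Reall, Class. Quantum Grav. **27**, 215010 (2010) [arXiv:1002.4826].

[16] M. Ortaggio, V. Pravda and A. Pravdová, Class. Quantum Grav. **26**, 025008 (2009).

[17] A. Taghavi-Chabert, arXiv:1107.2283.
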